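\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lr}{\mathfrak{r}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Weights and disemisimple Lie algebras]{Weights and the solvable radical
of disemisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Lie algebra is {\em disemisimple} if it is spanned by two semisimple
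subalgebras. Burde and Moens proved that its solvable radical is then abelian,
provided that a Levi subalgebra is simple or has no simple factor of type $A$.
Their proof rests on the classifications of prehomogeneous modules by Vinberg and
by Sato and Kimura. We give a short proof by weights, which needs neither
classification. We also show that without a hypothesis on the Levi subalgebra the
radical can have any nilpotency class.
\end{abstract}

\maketitle

\section{Introduction}

If a Lie algebra is the vector space sum of two subalgebras, one may ask how much
of its structure is dictated by the summands. In characteristic zero, two nilpotent
summands force solvability by a theorem of Goto \cite{GOT}. The decompositions of
reductive Lie algebras into reductive summands were determined by Onishchik
\cite{ONI}. A sum of two semisimple subalgebras, however, may have a nonzero radical.
Burde and Gubarev \cite{BUG} observed this for $\Lsl_n(\C)\ltimes \C^n$. Such sums
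are called {\em disemisimple}. They play a role in rigidity questions for post-Lie
algebra structures, see \cite{BDM}. \\[0.2cm]
The structure of disemisimple Lie algebras was studied by Burde and Moens \cite{BUM}.
They characterized them as the Lie algebras whose radical is nilpotent and is
prehomogeneous under a Levi subalgebra $\Ls$. Their main results,
\cite[Theorems 3.7 and 4.3]{BUM}, say that the radical is {\em abelian} if $\Ls$ is
simple, or if $\Ls$ has no simple factor of type $A$. For the proof they reduce a
minimal counterexample to a module with two or three irreducible summands. Such
modules are then excluded by Vinberg's classification \cite{VIN} of the irreducible
and reducible prehomogeneous modules of simple Lie algebras, and by the
classification of Sato and Kimura \cite{SAK} together with the theory of castling
transforms. \\[0.2cm]
Here we prove these results directly. We use a known obstruction to prehomogeneity,
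namely a set of weights with sum zero in which no two elements differ by a root. It
goes back to Dadok and Kac \cite{DAK}; see also Wildberger \cite{WIL} and Tsanov
\cite[Theorem 1.1]{TSA}. The point of our argument is that the radical need not be
identified as a module. Weights add under the Lie bracket, so it is enough to know
that the sum of two weights of the radical is never a weight of the radical. For
simple $\Ls\not\cong\Lsl_5(\C)$ this can already be seen modulo the root lattice,
where only minuscule weights have to be considered. Apart from textbook facts,
including the list of root systems, everything that we use is proved below. \\[0.2cm]
Section $2$ contains the definitions, the characterization of disemisimple Lie
algebras and a proof of the obstruction. This material is not new. In section $3$
we grade the radical by the cosets of the root lattice and settle the case of a simple
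Levi subalgebra, see Theorem \ref{simple}. In section $4$ we show that in the absence
of factors of type $A$ the Lie algebra splits into ideals with simple Levi
subalgebras, see Theorem \ref{afree}. We end with disemisimple Lie algebras whose
radical has a prescribed nilpotency class. They give a negative answer to the
question, left open in \cite{BUM}, whether the radical is always abelian.

\section{Disemisimple Lie algebras and weights}

We work over $\C$, and all Lie algebras and modules have finite dimension. For a Lie
algebra $\Lg$ we write $\Lr$ for the solvable radical and $\nil(\Lg)$ for the
nilradical. The sign $\dotplus$ stands for a direct sum of vector spaces.

\begin{defi}
A Lie algebra $\Lg$ is {\em disemisimple} if $\Lg=\Ls'+\Ls''$ for some semisimple
subalgebras $\Ls'$ and $\Ls''$. A module $V$ of a Lie algebra $\Ls$ is
{\em prehomogeneous} if $\Ls\cdot v=V$ for some $v\in V$.
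\end{defi}

In particular, a prehomogeneous module satisfies $\dim (V)\le \dim (\Ls)$. The two
notions are linked by \cite[Theorem 2.7]{BUM}. We include a condensed form of the
argument given there. It uses the inclusion $[\Lg,\Lr]\subseteq \nil(\Lg)$ and the
Levi--Malcev theorem: every semisimple subalgebra lies in a Levi subalgebra, and any
two Levi subalgebras are conjugate under $e^{\ad(z)}$ for some $z\in\nil(\Lg)$, see
\cite[Chapter I, \S\S 5--6]{BOU}.

\begin{thm}[Burde, Moens]\label{char}
Let $\Ls$ be a Levi subalgebra of $\Lg$. Then $\Lg$ is disemisimple exactly when
$\Lr=\nil(\Lg)$ and the $\Ls$-module $\Lr$ is prehomogeneous.
\end{thm}

\begin{proof}
If $\Lg$ is disemisimple, then $[\Lg,\Lg]=\Ls\dotplus[\Lg,\Lr]$ contains both
semisimple summands, so that $\Lr=[\Lg,\Lr]\subseteq\nil(\Lg)$. Hence we may assume
$\Lr=\nil(\Lg)$ for both implications. By the Levi--Malcev theorem, $\Lg$ is
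disemisimple if and only if $\Lg=\Ls+e^{\ad(z)}(\Ls)$ for some $z\in\Lr$. Now
$e^{\ad(z)}-\id=\psi\circ\ad(z)$, where $\psi=\sum_{j\ge 0}\ad(z)^j/(j+1)!$ is
unipotent and preserves $\Lr$. Therefore
\[
\Ls+e^{\ad(z)}(\Ls)=\Ls\dotplus\psi([z,\Ls]),
\]
and this equals $\Lg$ if and only if $[z,\Ls]=\Lr$.
\end{proof}

From now on $\Ls$ is semisimple, with Cartan subalgebra $\Lh$, weight lattice $P$,
root lattice $Q$ and Weyl group $W$. The following terms are adapted from \cite{TSA}.

\begin{defi}
A nonempty finite set $Y\subseteq P$ is {\em root-distinct} if no difference of two
of its elements is a root. It is {\em balanced} if it is root-distinct and
$\sum_{\mu\in Y}\mu=0$.
\end{defi}

For example, $\{0\}$ is balanced. The next lemma is the obstruction mentioned in the
introduction. The norm estimate in its proof is that of Kempf and Ness \cite{KEN}.

\begin{lem}\label{bal}
A prehomogeneous $\Ls$-module $V$ has no balanced set of weights.
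\end{lem}

\begin{proof}
Let $S$ be the simply connected algebraic group with Lie algebra $\Ls$, and let $K$
be a compact real form whose Lie algebra $\Lk$ contains a real form of $\Lh$. Choose
a $K$-invariant Hermitian inner product on $V$. The weight spaces are then orthogonal.

Suppose that $Y$ is a balanced set of weights of $V$. Put $u=\sum_{\mu\in Y}u_\mu$,
where $u_\mu$ is a unit vector of weight $\mu$. We have $\langle xu,u\rangle=0$ for
$x\in\Lh$ because $Y$ has sum zero, and for root vectors $x$ because $Y$ is
root-distinct. So this holds for all $x\in\Ls$. Any $g\in S$ has the form $k\exp(x)$
with $k\in K$ and $x\in i\Lk$. Since $x$ is self-adjoint on $V$ and $e^{2t}\ge 1+2t$
for real $t$, we obtain
\[
\|gu\|^2=\langle e^{2x}u,u\rangle\ge \|u\|^2+2\langle xu,u\rangle=\|u\|^2>0 .
\]
The orbit $Su$ is constructible, so its Euclidean and Zariski closures agree. Hence
some polynomial $f$ on $V$ vanishes on $Su$ and has $f(0)=1$. Averaging over $K$
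preserves both properties and makes $f$ invariant under $K$, hence under $S$. But if
$\Ls\cdot v=V$, then the orbit $Sv$ is open, and every invariant polynomial is
constant. This is a contradiction.
\end{proof}

\section{The radical for a simple Levi subalgebra}

We sort the weights of a module according to their cosets modulo the root lattice.

\begin{defi}
For an $\Ls$-module $V$ and $c\in P/Q$, let $V_c$ be the submodule spanned by the
weight vectors with weight in $c$. The {\em support} of $V$ is the set
$\Sigma(V)=\{c\in P/Q\mid V_c\ne 0\}$.
\end{defi}

Each coset $c$ contains exactly one dominant weight which is zero or minuscule, and
this weight occurs in every irreducible module with highest weight in $c$, see
\cite[Chapter VIII, \S 7, nos.~2--3]{BOU}. Denote its $W$-orbit by $\Omega_c$. Then
$\Omega_0=\{0\}$, $\Omega_{-c}=-\Omega_c$, and
\begin{equation}\label{min}
\text{for $c\in\Sigma(V)$, all elements of $\Omega_c$ are weights of $V$.}
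\end{equation}

\begin{lem}\label{opp}
Let $V$ be prehomogeneous. Then $0\notin\Sigma(V)$, and if $c\ne -c$, then $c$ and
$-c$ do not both lie in $\Sigma(V)$.
\end{lem}

\begin{proof}
The set $\{0\}$ is balanced. If $c\neq -c$ and $\mu\in\Omega_c$, then $2\mu\notin Q$,
so that $\{\mu,-\mu\}$ is balanced. Now apply \eqref{min} and Lemma \ref{bal}.
\end{proof}

For $\Lsl_n(\C)$, let $\ep_i$ with $i\in\Z/n$ be the weights of the natural module.
They generate $P$, subject only to the relation $\sum_i\ep_i=0$. We identify $P/Q$
with $\Z/n$ by sending each $\ep_i$ to $1$. For a nonempty proper subset $I$ of
$\Z/n$ put $\ep_I=\sum_{i\in I}\ep_i$. Then $\Omega_k=\{\ep_I : |I|=k\}$ for $0<k<n$,
and $\ep_I-\ep_J$ is a root if and only if $|I\setminus J|=|J\setminus I|=1$.

\begin{lem}\label{sln}
Let $V$ be a prehomogeneous $\Lsl_n(\C)$-module with $n\ge 5$. Then $\Sigma(V)$ is
contained in $\{-1,2\}$ or in $\{1,-2\}$.
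\end{lem}

\begin{proof}
We exclude cosets by \eqref{min} and Lemma \ref{bal}, noting that the negative of a
balanced set is balanced. First let $3\le k<n/2$ and
\[
I=\{0,1,\ldots,k\}\setminus\{k-1\}.
\]
For $1\le t\le n/2$ the translate $I+t$ has at least two elements outside $I$. One is
$k+t$. Another is $k-1$ if $t\le 2$, and $k+t-2$ if $t\ge 3$. Hence the $n$ weights
$\ep_{I+t}$ with $t\in\Z/n$ are distinct and form a root-distinct set. Their sum is
$k\sum_i\ep_i=0$. This excludes $\pm k$.

Next, a partition of $\Z/n$ into proper subsets $I_1,\ldots,I_m$, at most one of which
is a singleton, gives the balanced set $\{\ep_{I_1},\ldots,\ep_{I_m}\}$. For even $n$,
partitions into two halves and into pairs exclude $n/2$ and $\pm 2$. For odd $n$, a
partition into one singleton and pairs shows that $\Sigma(V)$ contains neither
$\{1,2\}$ nor $\{-1,-2\}$. In both cases $\Sigma(V)\subseteq\{\pm1,\pm2\}$, and by
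Lemma \ref{opp} it contains neither $\{1,-1\}$ nor $\{2,-2\}$. The claim follows.
\end{proof}

We can now prove \cite[Theorem 3.7]{BUM}.

\begin{thm}\label{simple}
If $\Lg$ is disemisimple and its Levi subalgebra $\Ls$ is simple, then $[\Lr,\Lr]=0$.
\end{thm}

\begin{proof}
By Theorem \ref{char} the $\Ls$-module $\Lr$ is prehomogeneous. Let $\Sigma$ be its
support. Since $[\Lr_c,\Lr_d]\subseteq\Lr_{c+d}$, we are done whenever
$c+d\notin\Sigma$ for all $c,d\in\Sigma$. \\[0.2cm]
{\em Case 1:} $|P/Q|\le 3$. This covers $A_1$, $A_2$, $B_n$, $C_n$ and all exceptional
types. By Lemma \ref{opp}, either $\Sigma$ is empty, or $\Sigma=\{c\}$ with $c\ne 0$
and hence $2c\notin\Sigma$. \\[0.2cm]
{\em Case 2:} $\Ls$ has type $D_n$ with $n\ge 3$, which includes $A_3$. The roots are
$\pm e_i\pm e_j$ with $i\ne j$, and $P=\Z^n\cup(\Z+\frac12)^n$. Here $\Z^n$ consists of
the two cosets $Q$ and $e_1+Q$. Neither lies in $\Sigma$, because $\{0\}$ and
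$\{e_1,-e_1\}\subseteq\Omega_{e_1+Q}$ are balanced. So all weights of $\Lr$ lie in
$(\Z+\frac12)^n$, while the sum of two of them does not. \\[0.2cm]
{\em Case 3:} $\Ls=\Lsl_n(\C)$ with $n\ge 5$. Twisting by the automorphism
$x\mapsto -x^{T}$ changes the sign of all weights. So by Lemma \ref{sln} we may assume
that $\Sigma\subseteq\{-1,2\}$. The possible sums are $-2$, $1$ and $4$. None of them
is congruent to $-1$ or $2$ modulo $n$, except that $4\equiv -1$ for $n=5$.

It remains to show for $n=5$ that the bracket $\Lambda^2(\Lr_2)\to\Lr_{-1}$ vanishes.
Suppose it does not. Then $\dim(\Lr_{-1})\ge 5$, and $\dim(\Lr)\le\dim(\Ls)=24$ gives
$\dim(\Lr_2)\le 19$. So the ten weights in $\Omega_2$ have multiplicity one, and any
other $W$-orbit of weights of $\Lr_2$ has fewer than ten elements. A weight in such an
orbit has four equal coordinates, so the orbit is $\{m\ep_i\mid i\in\Z/5\}$ with
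$m\equiv 2 \pmod 5$. As $|m|\ge 2$, this set is balanced and cannot occur. Thus
$\Lr_2\cong\Lambda^2(\C^5)$. The module $\Lambda^2(\Lr_2)$ has dimension $45$ and
highest weight $2\ep_1+\ep_2+\ep_3$, so it is irreducible by Weyl's dimension formula.
It therefore has no nonzero homomorphism to $\Lr$, a contradiction.
\end{proof}

\section{The role of factors of type A}

As in \cite{BUM}, we pass from simple to semisimple Levi subalgebras by showing that
only one simple factor acts on each irreducible summand of the radical. There this is
deduced from \cite{SAK}. We obtain it from Lemma \ref{bal}.

\begin{defi}
A Lie algebra is {\em $A$-free} if none of its simple quotients, or equivalently none
of the simple factors of a Levi subalgebra, has type $A$.
\end{defi}

\begin{lem}\label{halves}
Let $\Ls$ be simple and not of type $A$, and let $0\ne\mu\in P$. Then $W\mu$ contains
two disjoint root-distinct sets $Y^+$ and $Y^-$ of equal size whose union has sum zero.
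\end{lem}

\begin{proof}
If $-\mu\in W\mu$, take $Y^+=\{\mu\}$ and $Y^-=\{-\mu\}$. Otherwise $-\id\notin W$,
which leaves two cases. For the data on root systems see
\cite[Chapter VI, Plates]{BOU}. \\[0.2cm]
{\em Case 1:} $\Ls$ has type $D_n$ with $n\ge 5$ odd. The group $W$ contains all
changes of an even number of signs. Since $-\mu\notin W\mu$, no coordinate of $\mu$ is
zero. Write $\mu=(a,b,\nu)$ with $\nu\in\R^{n-2}$ and take
\[
Y^+=\{(a,b,\nu),\,(a,-b,-\nu)\},\qquad Y^-=\{(-a,-b,\nu),\,(-a,b,-\nu)\}.
\]
In each set the two elements differ in $n-1\ge 4$ coordinates, and so not by a
root. \\[0.2cm]
{\em Case 2:} $\Ls$ has type $E_6$. Let the roots have squared length $2$. The inverse
Cartan matrix has positive entries and diagonal entries at least $4/3$, so that
$|\mu|^2\ge 4/3$. The root system has a subsystem of type $A_2\times A_2\times A_2$.
Let $w\in W$ be a rotation by $2\pi/3$ in each of its three planes. For
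$\lambda\in W\mu$ we have
\[
\lambda+w\lambda+w^2\lambda=0,\qquad |\lambda-w\lambda|^2=3|\lambda|^2\ge 4 .
\]
So the orbits of $w$ partition $W\mu$ into balanced triples. There is more than one
triple, since $W\mu$ spans a space of dimension $6$. Take any two of them.
\end{proof}

The following result comprises \cite[Theorem 4.3 and Proposition 4.4]{BUM}.

\begin{thm}\label{afree}
Let $\Lg$ be disemisimple and $A$-free, and let $\Ls_1,\ldots,\Ls_k$ be the simple
factors of a Levi subalgebra $\Ls$. Then $[\Lr,\Lr]=0$, and $\Lg$ is a direct sum of
ideals $\Ls_i\ltimes V_i$, where $V_i$ is a prehomogeneous $\Ls_i$-module.
\end{thm}

\begin{proof}
We have $P=P_1\oplus\cdots\oplus P_k$ and $W=W_1\times\cdots\times W_k$, and each root
lies in one $P_i$. By Theorem \ref{char} and Lemma \ref{bal}, the module $\Lr$ has no
balanced set of weights. In particular, $0$ is not a weight. Suppose that some weight
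$\mu$ has $m\ge 2$ nonzero components, say $\mu=\mu_1+\cdots+\mu_m$ with
$0\ne\mu_i\in P_i$. Choose $Y_i^{\pm}\subseteq W_i\mu_i$ by Lemma \ref{halves} and put
\[
Y^+=Y_1^+\times\cdots\times Y_m^+,\qquad Y^-=Y_1^-\times\cdots\times Y_m^- .
\]
These are subsets of $W\mu$, so they consist of weights of $\Lr$. Each is
root-distinct, because its factors are. An element of $Y^+$ and an element of $Y^-$
differ in all $m$ components, and so not by a root. Finally, as $|Y_j^+|=|Y_j^-|$ for
all $j$, the $i$-th component of the sum of $Y^+\cup Y^-$ is a multiple of the sum of
$Y_i^+\cup Y_i^-$, which is zero. Thus $Y^+\cup Y^-$ is balanced, a contradiction.

Hence $\Lr=V_1\dotplus\cdots\dotplus V_k$, where $V_i$ is spanned by the weight vectors
with weight in $P_i\setminus\{0\}$. The subalgebra $\Lg_i=\Ls_i\dotplus V_i$ is
generated by weight vectors with weight in $P_i\setminus\{0\}$. Since no weight of
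$\Lg$ has two nonzero components, we get $[\Lg_i,\Lg_j]=0$ for $i\ne j$, and so
$\Lg=\Lg_1\oplus\cdots\oplus\Lg_k$. Being a quotient of $\Lg$, each $\Lg_i$ is
disemisimple. Its radical $V_i$ is prehomogeneous by Theorem \ref{char} and abelian by
Theorem \ref{simple}.
\end{proof}

The hypotheses on the Levi subalgebra in Theorems \ref{simple} and \ref{afree} cannot
simply be omitted.

\begin{ex}
Let $m\ge 2$ and $d_i=2^{m-i}$ for $1\le i\le m$. Let $\Lg$ consist of the block upper
triangular matrices whose diagonal blocks have sizes $d_1,\ldots,d_m$ and trace zero.
Then $\Lg$ is disemisimple, and its radical is nilpotent of class $m-1$.
\end{ex}

To see this, note that the block diagonal matrices in $\Lg$ form a Levi subalgebra
$\Ls$, and that the strictly block upper triangular ones form the radical $\Lr$, which
has class $m-1$. For $y\in\Lr$ and $i<m$, let $y_i$ be the part of the $i$-th block row
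to the right of the diagonal block. It has $d_i$ rows and
$d_{i+1}+\cdots+d_m=d_i-1$ columns. Define $z\in\Lr$ by taking for each $z_i$ an
identity matrix with a zero row appended. For $x=\diag(x_1,\ldots,x_m)\in\Ls$ we have
\[
[x,z]_i=x_iz_i-z_i\diag(x_{i+1},\ldots,x_m).
\]
Here $x_iz_i$ consists of the first $d_i-1$ columns of $x_i$. These can be prescribed
freely, because the last diagonal entry of $x_i$ can be used to make the trace zero.
Starting from $x_m=0$ and choosing $x_{m-1},\ldots,x_1$ in turn, we can therefore solve
$[x,z]=y$ for every $y\in\Lr$. So $\Lg$ is disemisimple by Theorem \ref{char}. For
$m=3$ the Levi subalgebra is $\Lsl_4(\C)\oplus\Lsl_2(\C)$, and the radical is
non-abelian of dimension $14$.

\end{document}
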